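\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{Order-Optimal Coded Distributed Computing with $\K^{r^{\epsilon}}$ Files}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a MapReduce system with $\K$ nodes that stores each file $r$ times, the optimal communication load tends to $1/r$ as $\K$ grows, with or without straggling nodes. For fixed $r$, the known schemes that come within a constant factor of this load need $\K^{\Omega(r)}$ files. We show that this barrier holds for all placement delivery arrays (PDAs), but that it is not inherent to coded computing. For every $\epsilon>0$ we construct an explicit universal scheme whose load is within a factor $C(\epsilon)$ of the optimum and which needs only $\K^{O(r^{\epsilon})}$ files. For instance, a factor $9$ is attained with $\K^{O(\sqrt r)}$ files. The same construction attains load $r^{-1+\epsilon}$ with $\K^{O(\log r)}$ files. Thus the coding gain available from $\K^{\alpha}$ files is exponential in $\alpha$, whereas for PDAs it is at most $\alpha$. The schemes shuffle by XOR operations and place the files by linear algebra modulo an odd number, and the saving comes from this mismatch of characteristics. We also prove that a power of $r$ in the exponent is necessary for order-optimality in a class of possibly nonlinear schemes that contains both the PDA schemes and ours. The construction carries over to coded caching with uncoded placement.
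\end{abstract}

\begin{IEEEkeywords}
Distributed computing, MapReduce, straggler, file complexity, placement delivery array, minrank, coded caching.
\end{IEEEkeywords}

\section{Introduction}

A MapReduce system \cite{MapReduce} evaluates many output functions of $\N$ files on $\K$ nodes. In the \emph{map phase}, each node computes intermediate values (IVAs) from the files that it stores. In the \emph{shuffle phase}, the nodes exchange IVAs. In the \emph{reduce phase}, each node evaluates its share of the output functions. Li \emph{et al.} \cite{Li} showed that storing each file at $r$ nodes lowers the communication load of the shuffle phase to $\frac1r(1-\frac r\K)$, and that this is optimal. Yan, Wigger, Yang and Tang \cite{YWYT} found the corresponding tradeoff for \emph{straggling systems}, where only $\Q$ of the nodes finish the map phase in time.

These optimal schemes use the placement of Maddah-Ali and Niesen (MAN) \cite{MAN} and need $\binom{\K}{r}$ files. This \emph{file complexity} is their main drawback. Attempts to reduce it have mostly used placement delivery arrays (PDAs) \cite{PDA}, or equivalent objects such as designs, hypergraphs and induced matchings. The constructions in \cite{YWYT,KR} reach a load close to $1/(r-1)$ with $(\K/r)^{r-1}$ files, and the hypercube scheme of \cite{WCJ} has similar parameters. Subexponential or linear complexity is known when $r$ grows polynomially with $\K$ \cite{SZG,STD}. In coded caching, the linear schemes of \cite{CLTW} go beyond PDAs, but their exponent is still linear in the replication factor.

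This paper concerns the regime in which each file has a bounded number $r$ of replicas and the number of nodes is large. To our knowledge, every existing scheme with coding gain $g$ in this regime uses $\K^{\Omega(g)}$ files. Lower bounds of a similar flavor are known for decentralized caching with clique-cover delivery \cite{SJTLD}; see \cite{CHWW} for other bounds at fixed subpacketization. The authors of \cite{YWYT} observe that high file complexity appears to be unavoidable for PDA-based schemes. This leaves open whether it is the price of the coding gain, or only the price of using PDAs. We show that most of the exponent is the price of using PDAs.

The reason is as follows. A PDA forms multicast groups in which every receiver knows all the packets but its own. Such groups force the locations of about $g$ replicas of a file to vary independently, and this costs $\K^{g}$ files. In our schemes a receiver adds several signals, so that part of the interference cancels without being known. The replica locations can then satisfy many linear relations. We will see that these relations help only if they hold in a characteristic different from that of the shuffle.

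The combinatorial ingredient is classical. We use the set systems of Frankl and Wilson \cite{FW}, whose smallest case is Nagy's graph on triples \cite{Nagy}. That a graph can have small minrank \cite{Haemers} over one field while its complement has small minrank over another was exploited by Alon \cite{Alon} for Shannon capacity, and by Lubetzky and Stav \cite{LS} for index coding \cite{BBJK}. The related matching vector families have been used in private information retrieval \cite{DG}. To our knowledge, the triple system read in two characteristics also underlies recent networks for permuting data addresses \cite{OpenAI,LLL}. What is new here is the use of the second representation to compress the file placement of a coded computing scheme, and the resulting bounds on file complexity.

Our contributions are the following.
\begin{enumerate}
\item We introduce \emph{cancellation designs} and turn any such design into a universal scheme for a straggling system.
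\item For every $\epsilon>0$ we obtain schemes that are within a constant factor of the fundamental tradeoff and use $\K^{O(r^\epsilon)}$ files. We also obtain schemes with load $r^{-1+\epsilon}$ and $\K^{O(\log r)}$ files.
\item We prove that PDA schemes need $\K^{\Omega(r)}$ files to be within a constant factor of the tradeoff, and that locally decodable schemes need $\K^{r^{\Omega(1)}}$ files. Within the latter class, the file complexity of order-optimal computing is therefore $\K^{r^{\Theta(1)}}$.
\end{enumerate}

Section~\ref{sec:model} describes the model and Section~\ref{sec:designs} introduces the designs. Section~\ref{sec:main} states the results, which are proved in Sections~\ref{sec:scheme}--\ref{sec:converse}. Section~\ref{sec:conclusion} concludes the paper.

\paragraph*{Notations} We write $[n]=\{1,\ldots,n\}$ and $[k:n]=\{k,\ldots,n\}$. The binary field is $\mathbb F_2$, bitwise XOR is $\oplus$, and $\ip{\cdot}{\cdot}$ is the standard inner product. Logarithms and entropies are in base $2$. We write $\K'$ for the odd number in $\{\K,\K+1\}$.

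\section{System Model}\label{sec:model}

We use the $(\K,\Q)$ straggling system of \cite{YWYT}. There are $\N$ files $w_1,\ldots,w_\N$ and $\mathsf D$ output functions, where $\Q$ divides $\mathsf D$. Function $d$ is computed from the $\N$ IVAs $f_{d,j}(w_j)\in\mathbb F_2^{\mathsf V}$, $j\in[\N]$. Schemes are \emph{universal}: they must work for all values of the IVAs.
\begin{enumerate}
\item \textbf{Map Phase:} Each node stores a set of files and computes all $\mathsf D$ IVAs of each of them. The first $\Q$ nodes to finish form the \emph{active set} $\mathcal Q$, which is uniformly random and is unknown when the files are placed. Every file must be stored at no fewer than $\K-\Q+1$ nodes. The output functions are divided equally among the active nodes.
\item \textbf{Shuffle Phase:} Each active node multicasts a function of its IVAs to the other active nodes. The function may depend on $\mathcal Q$.
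\item \textbf{Reduce Phase:} From the signals and its own IVAs, each active node recovers all IVAs of the functions assigned to it.
\end{enumerate}

For $k\in\mathcal Q$, the \emph{block} $U_{j,k}$ is the string of the $\mathsf D/\Q$ IVAs of file $j$ that belong to the functions of node $k$. We call $k$ its \emph{receiver}. The block is \emph{demanded} if node $k$ does not store file $j$. Any node that stores file $j$ knows $U_{j,k}$ for every $k\in\mathcal Q$.

\begin{definition}[Loads and File Complexity]
The \emph{storage load} $r$ is the average number of nodes that store a file. The \emph{communication load} $L$ is the expected number of shuffled bits divided by $\N\mathsf{DV}$. Thus each transmission of the size of one block contributes $1/(\N\Q)$. The \emph{file complexity} of a scheme is the smallest $\N$ for which it can be implemented.
\end{definition}

For an integer $r\in[\K-\Q+1:\K]$, the smallest achievable communication load is \cite[Theorem 2]{YWYT}
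\[
L^*_{\K,\Q}(r)=\Big(1-\frac r\K\Big)\sum_{l=r+\Q-\K}^{\min\{r,\Q-1\}}\frac1l\cdot\frac{\binom rl\binom{\K-r-1}{\Q-l-1}}{\binom{\K-1}{\Q-1}}.
\]
For $r<\K$ the binomial weights sum to one, and $l\le r$. Hence
\begin{equation}\label{eq:Lstar}
L^*_{\K,\Q}(r)\ge\frac1r\Big(1-\frac r\K\Big).
\end{equation}
For fixed $r$ and $\K\to\infty$, the weight of $l=r$ tends to one, so $L^*_{\K,\Q}(r)\to1/r$.

\section{Cancellation Designs for Straggling Systems}\label{sec:designs}

\subsection{Definitions}

We first recall the arrays with which we compare.

\begin{definition}[Comp-PDA \cite{PDA,YWYT}]
A Comp-PDA is an $\F\times\K$ array of stars and ordinary symbols, with a star in every row, that has the following property. If two distinct cells $(j,k)$ and $(j',k')$ hold the same ordinary symbol, then $(j,k')$ and $(j',k)$ hold stars.
\end{definition}

Rows represent files, and stars show where they are stored. Suppose that the array has $r\F$ stars, with at least $\K-\Q+1$ in every row. Let $\theta_t$ be the fraction of ordinary cells whose symbol occurs exactly $t$ times. By \cite[Theorem 1]{YWYT}, the associated scheme has storage load $r$, file complexity $\F$, and communication load
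\begin{equation}\label{eq:PDAload}
L=\Big(1-\frac r\K\Big)\sum_{t=1}^{\K}\theta_t\sum_{l=0}^{t-1}\frac{1}{\max\{l,1\}}\cdot\frac{\binom{t-1}{l}\binom{\K-t}{\Q-l-1}}{\binom{\K-1}{\Q-1}}.
\end{equation}

Our schemes are built from the following object.

\begin{definition}[Cancellation Design]\label{def:design}
An $(n,\rho,\Delta,\alpha)$ \emph{cancellation design} is an undirected graph on a set $\mathcal V$ of $n$ vertices, with maximum degree at most $\Delta$, together with the following data.
\begin{enumerate}
\item[a)] A matrix $A\in\mathbb F_2^{\mathcal V\times\mathcal V}$ of rank at most $\rho$, with $A_{v,v}=1$ for all $v$, and $A_{v,u}=0$ whenever $u,v$ are distinct and nonadjacent.
\item[b)] Vectors $a_v,b_v\in\mathbb Z^\alpha$ for $v\in\mathcal V$, such that each $\ip{a_v}{b_v}$ is a power of two, and $\ip{a_v}{b_u}=0$ whenever $u,v$ are adjacent.
\end{enumerate}
\end{definition}

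The matrix describes the shuffle, and the vectors describe the placement.

\begin{example}
The complete graph on $r$ vertices, with the all-ones matrix and the standard unit vectors, is an $(r,1,r-1,r)$ design. It leads to load about $1/r$ with $O(\K^r)$ files, as in the MAN placement.
\end{example}

\subsection{Constructing a Scheme from a Design: A Toy Example}

Let $\K$ be odd and label the nodes by $\mathbb Z_\K$. Consider ten blocks $x_u$, indexed by the triples $u\subset[5]$, and a sender that knows all of them. It transmits the five signals $Y_i=\bigoplus_{u\ni i}x_u$. Then
\[
Y_1\oplus Y_2\oplus Y_3=x_{123}\oplus x_{145}\oplus x_{245}\oplus x_{345},
\]
because triples that meet $\{1,2,3\}$ in two points cancel. So the receiver of $x_u$ only needs to know the blocks whose triples meet $u$ in exactly one point.

We use one such group of blocks for every sender and every $\omega=(\omega_0,\ldots,\omega_5)\in\mathbb Z_\K^6$. The receiver of $x_u$ is node $\omega_0+\sum_{i\in u}\omega_i$. The file behind $x_{123}$ must then be stored at the sender and at the nodes $\omega_0+\omega_i+\omega_4+\omega_5$, $i\in[3]$. Now add $c$ to each of $\omega_1,\omega_2,\omega_3$ and subtract $c$ from $\omega_0$. These storing nodes do not move, while the receiver of $x_{123}$ moves by $2c$. As $c$ varies, the same file therefore supplies one block to every node.

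Five points are too few to save anything. With $m$ points, however, $\binom m3$ blocks are delivered by $m$ signals, a gain of about $m^2/6$. A file has about $3m^2/2$ replicas, and yet their locations are described by only $m+1$ elements of $\mathbb Z_\K$.

\section{Main Results}\label{sec:main}

\subsection{Coded Computing Schemes from Cancellation Designs}

\begin{theorem}\label{thm:design}
Suppose that an $(n,\rho,\Delta,\alpha)$ cancellation design exists. Consider a $(\K,\Q)$ straggling system and an integer $r\in[\K-\Q+1:\K]$ with $r\ge\Delta+1$. There is a universal scheme for $n(\K')^\alpha$ files that stores each file at exactly $r$ nodes and has, for every active set, communication load
\[
L\le\frac\rho n+\frac{\K-\Q+1}{\K}.
\]
The placement does not depend on $\Q$, and the shuffle uses only XOR operations.
\end{theorem}

\begin{remark}\label{rem:char}
Suppose that b) were replaced by its analogue over $\mathbb F_2$. Then the entrywise product of $A$ and $(\ip{a_v}{b_u})_{v,u}$ would be the identity matrix. The rank of an entrywise product is at most the product of the ranks, so $\rho/n\ge1/\alpha$. Any gain beyond $\alpha$ therefore depends on the use of two characteristics.
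\end{remark}

\subsection{Order-Optimal Load with Few Files}

For $\ell\in\{2,4,8,\ldots\}$, define
\[
\gamma_\ell=\binom{2\ell-1}{\ell},\qquad
\alpha_\ell(r)=3\ell-1+\Big(\frac{\ell!\,r}{\gamma_\ell}\Big)^{1/\ell}\le\ell\big(3+r^{1/\ell}\big).
\]
The following is our main result.

\begin{theorem}\label{thm:main}
Let $\ell\ge2$ be a power of two. For every $(\K,\Q)$ straggling system and every integer $r\in[\K-\Q+1:\K]$, there is an explicit universal scheme with storage load $r$, communication load
\begin{equation}\label{eq:main}
L\le\frac{\gamma_\ell^2}{r}+\frac{\K-\Q+1}{\K},
\end{equation}
and file complexity at most $(2\K+2)^{\alpha_\ell(r)}$.
\end{theorem}

\begin{corollary}\label{cor:const}
For every $\epsilon>0$ there is a constant $C(\epsilon)$ such that, whenever $r=o(\sqrt\K)$, a load of at most $(C(\epsilon)+o(1))L^*_{\K,\Q}(r)$ is achievable with $\K^{O_\epsilon(r^\epsilon)}$ files. In particular, the factor $9+o(1)$ is achievable with at most $(2\K+2)^{5+\sqrt{2r/3}}$ files.
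\end{corollary}
\begin{IEEEproof}
Since $\K-\Q+1\le r$, inequalities \eqref{eq:Lstar} and \eqref{eq:main} give
\[
\frac{L}{L^*_{\K,\Q}(r)}\le\frac{\gamma_\ell^2+r^2/\K}{1-r/\K}.
\]
Choose $\ell\ge1/\epsilon$. For the last claim take $\ell=2$, so that $\gamma_2=3$.
\end{IEEEproof}

\begin{corollary}\label{cor:log}
Let $0<\epsilon\le1$, and let $r\in[\K-\Q+1:\K]$ satisfy $r\ge2^{8/\epsilon}$. A load of at most $r^{-1+\epsilon}+r/\K$ is achievable with storage load $r$ and $\K^{O_\epsilon(\log r)}$ files.
\end{corollary}
\begin{IEEEproof}
Let $\ell$ be the largest power of two not exceeding $\frac\epsilon4\log r$. Then $\ell\ge2$ and $\gamma_\ell^2\le16^\ell\le r^\epsilon$. Moreover $\ell>\frac\epsilon8\log r$, so $r^{1/\ell}<2^{8/\epsilon}$ and $\alpha_\ell(r)\le(3+2^{8/\epsilon})\log r$.
\end{IEEEproof}

The same designs reduce the subpacketization of coded caching \cite{MAN}. There, a server broadcasts to $\K$ users, each of which caches a fraction $t/\K$ of a library. The MAN scheme has rate $(\K-t)/(t+1)$ and splits each library file into $\binom\K t$ packets.

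\begin{corollary}\label{cor:cache}
For every power of two $\ell\ge2$ and every $t\in[\K]$, there is a binary linear caching scheme with uncoded placement, cache fraction at most $t/\K$, worst-case rate at most $\gamma_\ell^2(\K+1)/(t+1)$, and at most $(2\K+2)^{\alpha_\ell(t+1)}$ packets per file.
\end{corollary}

\subsection{Lower Bounds on the File Complexity}

No Comp-PDA can match these results. The \emph{star pattern} of a row is the set of columns in which it has a star. The next theorem counts only distinct star patterns, so repeating rows in order to split the IVAs more finely does not evade it.

\begin{theorem}\label{thm:PDA}
Fix real numbers $r,\alpha\ge1$. Consider Comp-PDA schemes with $\K\to\infty$, storage load at most $r$, and at most $\K^\alpha$ distinct star patterns. Their communication loads satisfy
\[
\liminf_{\K\to\infty}L\ge\frac1{\lfloor\alpha\rfloor}.
\]
\end{theorem}

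The bound is tight: for $\Q=\K$, the arrays in \cite{PDA,YWYT} with storage load $h+1$ have $(\K/(h+1))^h$ rows and load tending to $1/h$. By Theorem~\ref{thm:PDA}, a PDA with load at most $C/r$ needs $\alpha\ge r/C$, compared with $O_\epsilon(r^\epsilon)$ in Corollary~\ref{cor:const}. A PDA with the load of Corollary~\ref{cor:log} needs $\alpha\ge r^{1-\epsilon}$, compared with $O_\epsilon(\log r)$.

\begin{example}
The triples of $[20]$ give a $(1140,20,408,21)$ design (Section~\ref{sec:FW}). With $r=409$, it yields load at most $1/57+o(1)$ from $O(\K^{21})$ files. For any fixed storage load, a Comp-PDA with this communication load needs $\K^{57-o(1)}$ files.
\end{example}

Our second converse covers a wider class of schemes.

\begin{definition}[Locally Decodable Scheme]\label{def:local}
A scheme is \emph{$r$-locally decodable} if it stores each file at no more than $r$ nodes and the following holds for every active set. The blocks can be split into packets of a common size, and there is a graph of maximum degree at most $r$ on the demanded packets, such that
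\begin{enumerate}
\item[a)] for any two adjacent packets, the receiver of each stores the file of the other; and
\item[b)] each demanded packet is a function of the shuffled signals and of its neighbors.
\end{enumerate}
\end{definition}

The placement is arbitrary, and the encoding and decoding functions may be nonlinear. The class contains the schemes of Theorem~\ref{thm:design}. It also contains the schemes of all Comp-PDAs with at most $r$ stars per row, for which the graph is a disjoint union of cliques.

\begin{theorem}\label{thm:local}
There is an absolute constant $c>0$ with the following property. Fix an integer $r\ge2$ and a real number $\alpha\ge1$. Any $r$-locally decodable schemes with $\K\to\infty$ and at most $\K^\alpha$ files satisfy
\[
\liminf_{\K\to\infty}L\ge\frac cr\sqrt{\frac{\log r}{\log(\alpha+2)}}.
\]
In particular, load at most $C/r+o(1)$ requires $\alpha\ge r^{(c/C)^2}-2$.
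\end{theorem}

Fix $C\ge9$. By Theorems~\ref{thm:main} and~\ref{thm:local}, the least exponent with which locally decodable schemes attain load $C/r+o(1)$ lies, for large $r$, between $r^{\Omega(1/C^2)}$ and $r^{O(1/\log C)}$.

\section{Coded Computing Schemes from Cancellation Designs (Proof of Theorem~\ref{thm:design})}\label{sec:scheme}

\subsection{Constructing the Scheme}

Let $G=\mathbb Z_{\K'}$ and label the nodes by distinct elements of $G$. If $\K$ is even, one label is left over. We treat it as a node that stores nothing and is never active. All vectors and inner products below are reduced modulo $\K'$.

For $u\in\mathcal V$, a \emph{$u$-line} is a set
\[
\omega+Gb_u=\{\omega+cb_u:c\in G\},\qquad\omega\in G^\alpha.
\]
The $u$-lines are the cosets of a subgroup, so they partition $G^\alpha$. On a $u$-line we have
\[
\ip{a_v}{\omega+cb_u}=\ip{a_v}{\omega}+c\ip{a_v}{b_u}.
\]
Since $\K'$ is odd, $\ip{a_u}{b_u}$ is a unit of $G$. Definition~\ref{def:design}b) therefore gives two facts.
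\begin{enumerate}
\item[F1)] The map $\omega\mapsto\ip{a_u}{\omega}$ is a bijection from each $u$-line onto $G$.
\item[F2)] If $v$ is adjacent to $u$, the map $\omega\mapsto\ip{a_v}{\omega}$ is constant on each $u$-line.
\end{enumerate}

\subsubsection{Map Phase}
Index the files by the triples $(u,s,\Lambda)$, where $u\in\mathcal V$, $s\in G$, and $\Lambda$ is a $u$-line. Store file $(u,s,\Lambda)$ at node $s$, and at node $\ip{a_v}{\omega}$ for every neighbor $v$ of $u$, where $\omega\in\Lambda$. By F2), these nodes do not depend on the choice of $\omega$. There are at most $\Delta+1\le r$ of them. Add arbitrary further nodes until the file is stored at exactly $r$ of the $\K$ real nodes.

\subsubsection{Shuffle Phase}
Fix the active set $\mathcal Q$. For $s\in G$, $\omega\in G^\alpha$ and $u\in\mathcal V$, put
\[
j=(u,s,\omega+Gb_u),\qquad k=\ip{a_u}{\omega},
\]
and define
\[
x^{s,\omega}_u=
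\begin{cases}
U_{j,k},&\text{if $k\in\mathcal Q$ and node $k$ does not store file $j$},\\
\text{the all-zero block},&\text{otherwise}.
\end{cases}
\]
By F1), every demanded block occurs as $x_u^{s,\omega}$ for exactly one triple $(s,\omega,u)$. Any node that stores file $j$ can form $x_u^{s,\omega}$.

Write $A=A_1A_2$ over $\mathbb F_2$, with $A_1$ of size $n\times\rho$ and $A_2$ of size $\rho\times n$. Regard $x^{s,\omega}=(x^{s,\omega}_u)_{u\in\mathcal V}$ as a column of $n$ blocks, on which binary matrices act bitwise. For each $s\in G$ we proceed as follows.
\begin{itemize}
\item If $s\in\mathcal Q$, node $s$ multicasts the $\rho$ blocks $A_2x^{s,\omega}$ for every $\omega\in G^\alpha$. It can do so because it stores every file whose second index is $s$.
\item If $s\notin\mathcal Q$, every demanded block of a file with second index $s$ is sent uncoded by an active node that stores the file. Such a node exists because $r>\K-\Q$.
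\end{itemize}

\subsubsection{Reduce Phase}
Consider a demanded block $x_v^{s,\omega}$, whose receiver is $k=\ip{a_v}{\omega}$. If $s\notin\mathcal Q$, it arrives uncoded. Otherwise node $k$ applies row $v$ of $A_1$ to $A_2x^{s,\omega}$. By Definition~\ref{def:design}a), it obtains
\[
(Ax^{s,\omega})_v=x_v^{s,\omega}\oplus\bigoplus_{u\text{ adjacent to }v}A_{v,u}\,x_u^{s,\omega}.
\]
For each neighbor $u$ of $v$, the map phase placed file $(u,s,\omega+Gb_u)$ at node $\ip{a_v}{\omega}=k$. So node $k$ knows every term of the last sum and recovers $x_v^{s,\omega}$.

This also verifies Definition~\ref{def:local}. The graph there is the union, over all $(s,\omega)$, of copies of the design graph restricted to the demanded blocks.

\subsection{Performance Analysis}

By F1), a $u$-line has $\K'$ elements, so there are $(\K')^{\alpha-1}$ such lines for each $u$. The number of files is therefore $\N=n(\K')^\alpha$. Any multiple of this number is handled by grouping the files into equal batches. The storage load is $r$ by construction.

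The active nodes send $\Q(\K')^\alpha\rho$ coded blocks. Each of the $\K'-\Q$ inactive labels is the second index of $\N/\K'$ files, and each such file contributes at most $\Q$ uncoded blocks. Hence
\[
L\le\frac{\Q(\K')^\alpha\rho+(\K'-\Q)\N\Q/\K'}{\N\Q}
=\frac\rho n+\frac{\K'-\Q}{\K'}
\le\frac\rho n+\frac{\K-\Q+1}{\K}.
\]
This proves Theorem~\ref{thm:design}.

\section{Order-Optimal Load with Few Files (Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cache})}\label{sec:FW}

\subsection{Preliminaries}

The first lemma is the Frankl--Wilson construction \cite{FW} in the form that we need.

\begin{lemma}\label{lem:FW}
Let $\ell\ge2$ be a power of two and let $m\ge2\ell-1$. There is a cancellation design with
\[
n=\binom m{2\ell-1},\quad\rho=\binom m{\ell-1},\quad\Delta=\gamma_\ell\binom{m-2\ell+1}{\ell},\quad\alpha=m+1.
\]
\end{lemma}
\begin{IEEEproof}
The vertices are the subsets of $[m]$ of size $2\ell-1$. Two of them are adjacent if they share exactly $\ell-1$ elements. A neighbor of $v$ consists of $\ell-1$ elements inside $v$ and $\ell$ elements outside it, so every degree equals $\Delta$.

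Let $M$ be the binary inclusion matrix whose rows are the vertices and whose columns are the $(\ell-1)$-subsets of $[m]$. Put $A=MM^{\mathsf T}$ over $\mathbb F_2$. Then $A$ has rank at most $\rho$, and
\[
A_{v,u}=\binom{|u\cap v|}{\ell-1}\bmod2.
\]
The binary expansion of $\ell-1$ consists of $\log\ell$ ones. By Lucas' theorem, $\binom i{\ell-1}$ is odd exactly when $i\equiv\ell-1\pmod\ell$. For $0\le i\le2\ell-1$ this means $i=\ell-1$ or $i=2\ell-1$. Thus $A_{v,u}=1$ exactly when $u$ and $v$ are adjacent or equal, which proves a).

Let $\mathbf 1_v\in\{0,1\}^m$ be the indicator vector of $v$, and put
\[
a_v=(\mathbf 1_v,\,1),\qquad b_v=(\mathbf 1_v,\,1-\ell).
\]
Then $\ip{a_v}{b_u}=|u\cap v|-(\ell-1)$. This equals $\ell$ if $u=v$ and $0$ if $u,v$ are adjacent, which proves b).
\end{IEEEproof}

\begin{lemma}\label{lem:param}
For every power of two $\ell\ge2$ and every integer $r\ge1$, there is a cancellation design with
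\[
\Delta\le r-1,\qquad\frac\rho n\le\frac{\gamma_\ell^2}{r},\qquad n\le2^\alpha,\qquad\alpha\le\alpha_\ell(r).
\]
\end{lemma}
\begin{IEEEproof}
Let $\Delta(m)=\gamma_\ell\binom{m-2\ell+1}{\ell}$. We have $\Delta(3\ell-2)=0$, and $\Delta(m)\to\infty$ as $m\to\infty$. Choose the largest $m\ge3\ell-2$ with $\Delta(m)\le r-1$, and apply Lemma~\ref{lem:FW}. Clearly $n\le2^m\le2^\alpha$.

Counting the pairs formed by a vertex and one of its $(\ell-1)$-subsets gives $n\gamma_\ell=\rho\binom{m-\ell+1}{\ell}$. By the maximality of $m$,
\[
\binom{m-\ell+1}{\ell}\ge\binom{m-2\ell+2}{\ell}=\frac{\Delta(m+1)}{\gamma_\ell}\ge\frac r{\gamma_\ell}.
\]
Therefore $\rho/n\le\gamma_\ell^2/r$. Finally,
\[
r\ge\Delta(m)\ge\gamma_\ell\frac{(m-3\ell+2)^\ell}{\ell!},
\]
which gives $\alpha=m+1\le\alpha_\ell(r)$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Theorem~\ref{thm:design} to the design of Lemma~\ref{lem:param}. The load satisfies \eqref{eq:main}, and the number of files is
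\[
n(\K')^\alpha\le(2\K+2)^{\alpha_\ell(r)}.
\]

\subsection{Proof of Corollary~\ref{cor:cache}}

Take the design of Lemma~\ref{lem:param} for $r=t+1$, so that $\Delta\le t$. Label the users by elements of $G$ as in Section~\ref{sec:scheme}. Split every library file into $n(\K')^{\alpha-1}$ packets, indexed by the pairs $(u,\Lambda)$ with $\Lambda$ a $u$-line. User $k$ caches packet $(u,\Lambda)$ of every file if $\ip{a_v}{\omega}=k$ for some neighbor $v$ of $u$ and $\omega\in\Lambda$.

By F1) applied to $v$, the map $\omega\mapsto\ip{a_v}{\omega}$ takes all values equally often on $G^\alpha$. By F2), for fixed adjacent $u,v$ it therefore equals $k$ on a fraction $1/\K'$ of the $u$-lines. So each user caches a fraction at most $\Delta/\K'\le t/\K$ of the library.

Given the demands, let $x_u^\omega$ be packet $(u,\omega+Gb_u)$ of the file requested by user $\ip{a_u}{\omega}$, or zero if this label is unused. The server broadcasts $A_2x^\omega$ for every $\omega\in G^\alpha$. By F1), every requested packet occurs, and it is decoded as in the reduce phase above. The rate is
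\[
\frac{\rho(\K')^\alpha}{n(\K')^{\alpha-1}}=\K'\frac\rho n\le\frac{\gamma_\ell^2(\K+1)}{t+1}.
\]

\section{Lower Bounds on the File Complexity (Proof of Theorems~\ref{thm:PDA} and~\ref{thm:local})}\label{sec:converse}

\subsection{Preliminaries}

Consider an array in which some cells hold stars. A \emph{clique} is a set of non-star cells such that, for any two distinct members $(j,k)$ and $(j',k')$, the cells $(j,k')$ and $(j',k)$ hold stars. Both converses use the fact that few star patterns leave little room for large cliques.

\begin{lemma}\label{lem:clique}
Consider an $\F\times\Q$ array with at most $r\F$ stars and at most $\N$ distinct star patterns. Let $a\ge1$ be an integer. Suppose that disjoint cliques, each with at least $a+1$ cells, cover $p\F\Q$ cells, where $p>0$. Then
\[
\N\ge(p\Q)^a\Big(\frac pr\Big)^{a(a+1)/2}.
\]
\end{lemma}
\begin{IEEEproof}
Choose a covered cell $(J,X_0)$ uniformly at random. Then choose uniformly an ordered list of $a$ other distinct cells of its clique, and let $X_1,\ldots,X_a$ be their columns. Conditioned on the clique, the $a+1$ cells form a uniformly random ordered list of distinct cells. Hence $(X_0,\ldots,X_a)$ is exchangeable.

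Let $\Pi$ be the star pattern of row $J$. By the clique property, $X_1,\ldots,X_a\in\Pi$. A row contains at most $\Q$ covered cells, so $\Pr\{J=j\}\le1/(p\F)$ for every $j$, and thus $\mathbf E|\Pi|\le r/p$. Put $\lambda=\log(r/p)$. By Jensen's inequality,
\begin{equation}\label{eq:lambda}
H(X_i\mid J)\le H(X_i\mid\Pi)\le\mathbf E\log|\Pi|\le\lambda,\qquad i\in[a].
\end{equation}
Also,
\[
H(X_0\mid J)=H(J,X_0)-H(J)\ge\log(p\F\Q)-\log\F=\log(p\Q).
\]
For $0\le i<a$, exchangeability and \eqref{eq:lambda} now give
\begin{align*}
H(X_{i+1}\mid X_1,\ldots,X_i)&=H(X_0\mid X_1,\ldots,X_i)\\
&\ge H(X_0\mid J,X_1,\ldots,X_i)\\
&\ge H(X_0\mid J)-H(X_1,\ldots,X_i\mid J)\\
&\ge\log(p\Q)-i\lambda.
\end{align*}
Summing over $i$, and using \eqref{eq:lambda} once more, we obtain
\[
a\log(p\Q)-\binom a2\lambda\le H(X_1,\ldots,X_a)\le H(\Pi)+a\lambda\le\log\N+a\lambda.
\]
Rearranging proves the lemma.
\end{IEEEproof}

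We use Lemma~\ref{lem:clique} with $r$ and $\alpha$ fixed, $\N\le\K^\alpha$, $\K-r\le\Q\le\K$, and $a=\lfloor\alpha\rfloor+1$. Since $a>\alpha$, it then gives
\begin{equation}\label{eq:pzero}
p\le\big(r^{a(a+1)/2}\,\K^\alpha\,(\K-r)^{-a}\big)^{2/(a(a+3))}\longrightarrow0\qquad(\K\to\infty).
\end{equation}

We also need a theorem of Bansal, Gupta and Guruganesh.

\begin{lemma}[{\cite[Theorem 1.2 of the arXiv version]{BGG}}]\label{lem:BGG}
There is an absolute constant $c>0$ with the following property. Let $r\ge2$ and $s\ge3$. Every graph with $n$ vertices, maximum degree at most $r$, and no clique on $s$ vertices has an independent set of size at least
\[
c\,\frac nr\sqrt{\frac{\log r}{\log s}}.
\]
\end{lemma}

The cited theorem is phrased in terms of the exact maximum degree $d$. The form above follows because $\sqrt{\log d}/d$ is decreasing for $d\ge2$, and because a graph with $d\le1$ has an independent set of size at least $n/2$.

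\subsection{Proof of Theorem~\ref{thm:PDA}}

Let $h=\lfloor\alpha\rfloor$, and let $\bar r\le r$ be the storage load of the array. The cells that hold a given ordinary symbol form a clique. The symbols that occur at least $h+2$ times cover a fraction
\[
p=\Big(1-\frac{\bar r}\K\Big)\sum_{t\ge h+2}\theta_t
\]
of all cells. Applying \eqref{eq:pzero} to the whole array, with $a=h+1$, shows that $p\to0$.

For each $t$, the binomial weights in \eqref{eq:PDAload} sum to one. If $t\le h+1$, then $\max\{l,1\}\le h$ throughout the inner sum. Therefore
\[
L\ge\frac1h\Big(1-\frac{\bar r}\K\Big)\sum_{t\le h+1}\theta_t=\frac1h\Big(1-\frac{\bar r}\K-p\Big)\longrightarrow\frac1h.
\]

\subsection{Proof of Theorem~\ref{thm:local}}

Fix an active set. Since every file is stored at no more than $r$ nodes, $\Q\ge\K-r+1$. Suppose that each block is split into $P$ packets. Form an array with $\F=\N P$ rows, one for each file and packet index, and with one column for each active node. Put a star wherever the node stores the file. The array has at most $r$ stars per row and at most $\N\le\K^\alpha$ star patterns. Its non-star cells are the demanded packets.

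Let $\mathcal G$ be the graph of Definition~\ref{def:local}. By condition a), every clique of $\mathcal G$ is a clique of the array. Put $a=\lfloor\alpha\rfloor+1$ and choose a maximal family of disjoint cliques of $\mathcal G$, each with $a+1$ vertices. Suppose that they cover $p\F\Q$ cells. By \eqref{eq:pzero}, $p\to0$, uniformly in $P$ and in the active set.

Delete the covered vertices. At least $(1-r/\Q-p)\F\Q$ vertices remain, and by maximality they contain no clique of size $a+1$. Since $3\le a+1\le\alpha+2$, Lemma~\ref{lem:BGG} gives an independent set $\mathcal I$ of $\mathcal G$ with
\[
\frac{|\mathcal I|}{\F\Q}\ge\Big(1-\frac r\Q-p\Big)\frac cr\sqrt{\frac{\log r}{\log(\alpha+2)}}.
\]

Fix the values of all packets outside $\mathcal I$. Every neighbor of a packet in $\mathcal I$ is then fixed, so by condition b) the shuffled signals determine all packets in $\mathcal I$. The scheme is universal, so these packets can take arbitrary values. The signals must therefore have total length at least that of $|\mathcal I|$ packets, and the load for this active set is at least $|\mathcal I|/(\F\Q)$. Averaging over the active set and letting $\K\to\infty$ completes the proof.

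\section{Conclusion}\label{sec:conclusion}

For a fixed storage load $r$, a communication load within a constant factor of the optimum requires $\K^{\Omega(r)}$ files with PDAs, but only $\K^{O(r^\epsilon)}$ files with cancellation designs. The new schemes are universal, use binary operations, and tolerate stragglers. For locally decodable schemes, a power of $r$ in the exponent is also necessary.

The results are asymptotic, and the improvement over PDAs begins only at storage loads of several dozen. Three questions remain open. First, we do not know whether the factor $9$ can be lowered to $1+\epsilon$ with an exponent $o(r)$. Second, we have not proved Theorem~\ref{thm:local} for arbitrary shuffle codes. Third, we do not know whether one fixed exponent permits an arbitrarily large gain when $r$ is a large constant. By Theorem~\ref{thm:design}, cancellation designs with bounded $\alpha$ and $\rho/n\to0$ would give such a gain.

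\end{document}
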